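# Noncrossing of Wannier centers and entanglement levels in the Hofstadter problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wannier centers of the Hofstadter model never cross, and that neither do its entanglement levels. This holds in every gap, at every momentum, and for every flux, rational or irrational. It follows from a minimum principle valid for any nearest-neighbor chain. We obtain a sharp lower bound on the entanglement level spacing, and show that the Wannier centers are separated by a distance depending only on the ratio of gap to bandwidth. The interpolations connecting the edge, entanglement and Wannier spectra are also free of crossings, so these spectra correspond level by level. All Wannier centers are generated by finitely many analytic trajectories, whose number and drift are fixed by the TKNN integers.

## I. Introduction

A magnetic flux $\phi$ per plaquette splits the band of a square lattice into the subbands of the Hofstadter butterfly [1]. Each gap carries a Chern number $C$, which gives the quantized Hall conductance [2]. This integer can be read off from the edge spectrum [3], from the entanglement spectrum [4–7], or from the Wannier centers. In each case it counts the net number of levels passing a reference value as the momentum $k$ along the boundary advances by $2\pi$. A net count does not determine what the individual levels do.

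Huang and Arovas [8] studied the individual levels numerically at rational flux. They showed that the entanglement spectrum is a coarse-grained Wannier spectrum. Assuming that the Wannier centers do not cross, they deduced that one period of $k$ shifts every level index by the Chern number. They also observed, without explanation, that the packets of the band projector take turns in moving. Lee and Ye [9] introduced a continuous interpolation between the two spectra and argued heuristically for a one-to-one correspondence.

The rigorous theory of the projected position operator [10] establishes discrete spectrum and localized eigenfunctions [11], and bounds the number of centers per unit length [12]. It leaves the multiplicities undetermined. For Harper-type chains the composite Wannier functions have been worked out in the limit of small gaps [13]. The Wigner–von Neumann argument excludes crossings only for generic one-parameter families, so it does not settle the question for a given model.

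In this paper we exclude crossings altogether. Results (A)–(C) below concern arbitrary nearest-neighbor chains, periodic or not. Result (A) is a sharp bound on the entanglement level spacing. Result (B), the central one, states that the projected position operator has simple spectrum, as does the projection of any strictly increasing function of position. Result (C) makes the separation uniform. Results (D) and (E) give the level-by-level correspondence in the Hofstadter model. In particular, the assumption of Ref. [8] always holds.

Two of our tools have classical antecedents. The use of heat flow to control zeros goes back to Sturm [14]. On a finite chain, simplicity can also be deduced from the sign counts of Gantmacher and Krein [15]. On an infinite chain those counts are infinite, and strict inequalities need not survive a limit of finite chains, so we replace counting by a minimum principle. The matrix inequality used for (A) is the lowest case of the bounds for Cauchy matrices in Ref. [16].

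## II. Hofstadter model and its entanglement spectrum

### A. Hofstadter model

At fixed momentum $k=k_x$ the Hamiltonian acts on $\ell^2(\mathbb Z)$ as

$$
(H\psi)(y)=U_y\psi(y)-t_y\psi(y+1)-t_{y-1}\psi(y-1), \tag{1}
$$

with $t_y=1$ and $U_y=-2\cos(k+y\phi)$. We call any operator of the form (1), with bounded real coefficients, a *chain*. Hopping phases can be removed by a diagonal unitary transformation, which commutes with all functions of position. We allow $t_y=0$, so cylinders of finite height are included.

Put $h=H-E_F$. Let $P$ be the spectral projector onto $h<0$, and let $Q=1-P$. A chain is *gapped* if its spectrum lies in $[E_1,E_2]\cup[E_3,E_4]$ with $E_2<E_F<E_3$. We then write $\Delta=E_3-E_2$ and $W=E_4-E_1$.

For the Hofstadter model, $\phi$ is any real number and $E_F$ lies in a bulk gap. This means that $E_F$ is outside the spectrum of every $H(k)$, and that $P\neq0,1$. Then $P(k)$ is analytic in $k$. With $(T\psi)(y)=\psi(y-1)$,

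$$
P(k+2\pi)=P(k),\qquad P(k+\phi)=T^\dagger P(k)T,\qquad T^\dagger\hat yT=\hat y+1. \tag{2}
$$

### B. Entanglement spectrum and Wannier centers

Let $R$ project onto the half-line $y\le M$. The entanglement occupancies $f$ are the eigenvalues in $(0,1)$ of $RPR$ [17], or equivalently of $PRP$ [8]. The entanglement energies are $\gamma=\ln(f^{-1}-1)$. The Wannier centers are the eigenvalues of $P\hat yP$ on $\operatorname{ran}P$.

To treat both at once, call a nondecreasing function $F(y)$ with steps of size at most one a *profile*. Its *levels* are the eigenvalues of $PFP$, on $\operatorname{ran}P$, that lie in the open interval $(\inf F,\sup F)$. The profile $F=y$ gives the Wannier centers, and $F=\frac12-R$ gives $\frac12\tanh(\gamma/2)$.

For gapped chains, Appendix A shows that the spectrum in this interval is discrete. It also shows that the levels, counted with multiplicity, depend continuously on the chain and on the profile.

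### C. Repulsion of entanglement levels

**(A)** *In any gapped chain, entanglement energies $\gamma_1,\gamma_2$ belonging to orthogonal eigenvectors satisfy*

$$
\tanh^2\frac{\gamma_1-\gamma_2}{4}\ \ge\ \frac{(E_3-E_2)(E_4-E_1)}{(E_3-E_1)(E_4-E_2)} . \tag{3}
$$

*Consequently*

$$
|\gamma_1-\gamma_2|\ \ge\ 8\operatorname{artanh}\sqrt{\Delta/W}, \tag{4}
$$

*and equality is attained for every value of $\Delta/W$ in $(0,1)$.*

To prove this, take real orthonormal eigenvectors $\psi_1,\psi_2$ of $PRP$. The vectors

$$
\chi_m=\frac{(R-f_m)\psi_m}{\sqrt{f_m(1-f_m)}}
$$

are orthonormal and lie in $\operatorname{ran}Q$. The combinations

$$
a_m=\sqrt{f_m}\,\psi_m+\sqrt{1-f_m}\,\chi_m,\qquad b_m=\sqrt{1-f_m}\,\psi_m-\sqrt{f_m}\,\chi_m
$$

are supported on $y\le M$ and $y>M$, respectively. Only one bond joins these regions, so

$$
\langle a_m,hb_n\rangle=-t_M\,a_m(M)\,b_n(M+1).
$$

Expand the left side using $PhQ=0$, and divide by $-\sqrt{f_mf_n}$. This shows that the $2\times2$ matrix $\mathcal Ar+r\mathcal B$ has rank at most one, where

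$$
\mathcal A_{mn}=-\langle\psi_m,h\psi_n\rangle,\qquad \mathcal B_{mn}=\langle\chi_m,h\chi_n\rangle,\qquad r=\operatorname{diag}(e^{\gamma_1/2},e^{\gamma_2/2}).
$$

The eigenvalues of $\mathcal A$ are $E_F-e_i$, with $e_1\le e_2$ in $[E_1,E_2]$. Those of $\mathcal B$ are $e'_j-E_F$, with $e'_1\le e'_2$ in $[E_3,E_4]$. Express the rows of $r$ in the eigenbasis of $\mathcal A$ and its columns in that of $\mathcal B$. The result has the form $\tilde r_{ij}=x_iz_j/(e'_j-e_i)$, so

$$
\tilde r_{11}\tilde r_{22}=\zeta\,\tilde r_{12}\tilde r_{21},\qquad 
\zeta=\frac{(e'_1-e_2)(e'_2-e_1)}{(e'_1-e_1)(e'_2-e_2)}\in(0,1].
$$

Since $\det\tilde r\ne0$, we have $\zeta<1$. The inequality between arithmetic and geometric means now gives

$$
2\cosh\frac{\gamma_1-\gamma_2}{2}=\frac{\sum_{ij}\tilde r_{ij}^2}{|\det\tilde r|}\ \ge\ 2\,\frac{1+\zeta}{1-\zeta},
$$

which is the statement $\tanh^2[(\gamma_1-\gamma_2)/4]\ge\zeta$. The cross ratio $\zeta$ decreases when either $[e_1,e_2]$ or $[e'_1,e'_2]$ is enlarged, and (3) follows. The two factors in the denominator of (3) sum to $W+\Delta$. Its right side is therefore at least $4W\Delta/(W+\Delta)^2$, which gives (4).

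For equality, take four sites with zero potential, hoppings $(\eta,1,\eta)$ and $E_F=0$. The occupied states are

$$
\tfrac1{\sqrt2}(\sin\vartheta,\cos\vartheta,\cos\vartheta,\sin\vartheta),\qquad \tfrac1{\sqrt2}(\cos\vartheta,\sin\vartheta,-\sin\vartheta,-\cos\vartheta), \tag{5}
$$

where $\tan2\vartheta=2\eta$ and $\tan^2\vartheta=\Delta/W$. For the central cut, $\tanh(\gamma/2)=\pm\sin2\vartheta$, which saturates (4). ∎

In the Hofstadter model $W\le8$. Entanglement energies in a gap of width $\Delta$ are thus always at least $\sqrt{8\Delta}$ apart.

## III. Imaginary time flow and the band projector

The argument above uses the fact that a step profile varies across a single bond. The position operator varies across every bond, and requires a different method.

### A. A minimum principle

Consider any chain, gapped or not, and real vectors $v\in\operatorname{ran}P$ and $\chi\in\operatorname{ran}Q$. Evolve them in opposite directions of imaginary time $s\ge0$,

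$$
v(s)=e^{sh}v,\qquad \chi(s)=e^{-sh}\chi,
$$

and define

$$
\rho_y(s)=v(s,y)\chi(s,y),\qquad K_y(s)=\sum_{z\le y}\rho_z(s).
$$

Equation (1) gives a continuity equation, whose summed form is

$$
\partial_sK_y=j_y\equiv t_y\big[v(y)\chi(y+1)-v(y+1)\chi(y)\big]. \tag{6}
$$

The function $K$ vanishes at infinity in the half-plane $s\ge0$. Indeed, $|K_y(s)|\le\|v(s)\|\,\|\chi\|$, which tends to zero as $s\to\infty$. On any bounded interval of $s$, $K_y(s)\to0$ uniformly as $y\to\pm\infty$, because the vectors range over compact subsets of $\ell^2$ and remain orthogonal. In particular, (6) shows that $K_y\equiv0$ whenever $t_y=0$.

Call a site a *common zero* at time $s$ if both $v(s)$ and $\chi(s)$ vanish there.

**Minimum principle.** *Suppose that $K_y(0)$ attains a negative minimum at $y=a$, and that $\rho_a(0)<0$. Then $a+1$ is not a common zero at $s=0$.*

Let $m<0$ be the infimum of $K$ over the whole half-plane. It is attained, and only on bonds with nonzero hopping. We proceed in two steps.

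(a) *If $K_b(s_0)=m$ and $\rho_b(s_0)<0$ for some $s_0\ge0$, then $b+1$ is not a common zero at $s_0$.*

Suppose that it is. At time $s_0$ we then have $K_{b+1}=m$ and $j_b=j_{b+1}=0$. Minimality also gives $\rho_{b+2}\ge0$. The equations of motion at the common zero are

$$
\partial_sv(b+1)=-t_bv(b)-t_{b+1}v(b+2),\qquad 
\partial_s\chi(b+1)=t_b\chi(b)+t_{b+1}\chi(b+2).
$$

With $Z=t_bt_{b+1}[v(b)\chi(b+2)+v(b+2)\chi(b)]$, differentiation of (6) yields

$$
\partial_sj_b=2t_b^2\rho_b+Z,\qquad \partial_sj_{b+1}=-2t_{b+1}^2\rho_{b+2}-Z.
$$

The term of unknown sign cancels in the sum:

$$
\partial_s^2(K_b+K_{b+1})=2t_b^2\rho_b-2t_{b+1}^2\rho_{b+2}<0. \tag{7}
$$

The first derivative of $K_b+K_{b+1}$ vanishes at $s_0$. This sum therefore falls below $2m$ just after $s_0$, which is impossible.

(b) *The value $m$ is not attained at any $s_0>0$.*

Suppose that it is, and let $b$ be the smallest index with $K_b(s_0)=m$. Then $\rho_b<0\le\rho_{b+1}$. Since $s_0$ is an interior minimum in time, $j_b=0$. By (6), there is a real $\alpha$ such that

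$$
\big(v(b+1),\chi(b+1)\big)=\alpha\,\big(v(b),\chi(b)\big).
$$

Hence $\rho_{b+1}=\alpha^2\rho_b$, which forces $\alpha=0$. Thus $b+1$ is a common zero, contradicting (a).

By (b), $m=K_a(0)$. Applying (a) at $s_0=0$ proves the principle. ∎

### B. Absence of degeneracies

**(B)** *Take any chain, any Fermi energy, a nondecreasing function $F$, and $\inf F<w<\sup F$. Assume that either*

*(i) $F(y)=w$ for at most one $y$, or*

*(ii) no nonzero vector in $\operatorname{ran}P$ is supported on the set $\{F=w\}$.*

*Then the vectors $v\in\operatorname{ran}P$ with $Fv\in\ell^2$ and $P(F-w)v=0$ form a space of dimension at most one.*

If exactly one site has $F=w$, call it $y_*$. Otherwise let $y_*$ be the last site with $F<w$. It suffices to show that a solution with $v(y_*)=0$ vanishes identically. Since $P$ is real, we may take $v$ real.

Suppose $v\ne0$, and put $\chi=(F-w)v$. The eigenvalue equation says that $\chi\in\operatorname{ran}Q$. Either hypothesis ensures $\chi\neq0$. The product

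$$
\rho_y(0)=[F(y)-w]\,v(y)^2
$$

is nonpositive for $y\le y_*$ and nonnegative for $y>y_*$. It sums to zero and does not vanish identically.

There is consequently a last site $a$ with $\rho_a(0)<0$, and $a<y_*$. The partial sums $K_y(0)$ attain a negative minimum at $a$. At the next site $\rho_{a+1}(0)=0$, and either $a+1=y_*$ or $F(a+1)<w$. In both cases $v(a+1)=0$, and so $\chi(a+1)=0$. This contradicts the minimum principle. ∎

Condition (i) holds for $F=y$, for the step profile, and for every strictly increasing profile. In the Hofstadter model, condition (ii) always holds (Appendix B), so every level of every profile is simple.

At flux $\phi=2\pi p/q$ this includes the cell coordinate $F=\lfloor y/q\rfloor$. Its levels form one integer ladder for each eigenvalue of the Wilson loop [8]. **The Wilson loop of the occupied bands is therefore nondegenerate at every $k$**, whether positions within the magnetic cell are resolved or not.

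The restriction to nearest neighbors is necessary. Take three sites, with hopping only between the outer two, and fill the bonding orbital and the middle site. The two Wannier centers then coincide.

### C. Uniform separation of Wannier centers

**(C)** *For each $x\in(0,1)$ there is $c(x)>0$ such that, in every gapped chain with $\Delta/W\ge x$, the Wannier centers are at least $c(x)$ apart.*

Suppose not. Then there is a sequence of such chains, each with two centers whose distance tends to zero. Place $E_F$ at midgap and rescale, so that $x/2\le|h|\le1$. Translate each chain so that one of the two centers lies in $[0,1]$.

Along a subsequence, all coefficients of $h$ converge, and both centers converge to some $w$. The limit is a chain obeying the same bounds, possibly with some vanishing hoppings. By Appendix A, $w$ is a multiple Wannier center of the limit. This contradicts (B). ∎

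Dependence on the gap is unavoidable. The states (5) have centers at $\pm\sin2\vartheta$ relative to the midpoint, so $c(x)\le4\sqrt x/(1+x)$. The compactness argument gives no explicit lower bound on $c(x)$.

## IV. Wannier center flow

We now return to the Hofstadter model, at any real flux and in any bulk gap.

### A. Correspondence with the entanglement spectrum

Following Lee and Ye [9], interpolate between the step and the position operator:

$$
F_\tau=(1-\tau)\big(\tfrac12-R\big)+\tau\big(\hat y-M-\tfrac12\big),\qquad 0\le\tau\le1. \tag{8}
$$

**(D)** *The Wannier centers and entanglement energies are given by real-analytic functions $w_n(k)$ and $\gamma_n(k;M)$, with $n\in\mathbb Z$, both strictly increasing in $n$. The interpolation (8) carries the $n$th center to the $n$th entanglement level without crossings. There are integers $C$ and $S$ such that*

$$
w_n(k+2\pi)=w_{n-C}(k),\qquad w_n(k+\phi)=w_{n+S}(k)-1, \tag{9}
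$$

$$
\gamma_n(k+2\pi;M)=\gamma_{n-C}(k;M),\qquad \gamma_n(k+\phi;M)=\gamma_{n+S}(k;M+1). \tag{10}
$$

For every $(k,\tau)$, the levels of $F_\tau$ are simple by (B). By Appendices A and B they form a sequence that is infinite in both directions and accumulates only at the ends of $(\inf F_\tau,\sup F_\tau)$.

By Appendix A, any one level continues uniquely to a neighborhood of $(k,\tau)$. Labeling the others in increasing order makes all of them continuous there. Two such labelings differ by a locally constant integer. The strip $\mathbb R\times[0,1]$ is simply connected, so a global labeling $\lambda_n(k,\tau;M)$ exists.

Choose one labeling of the Wannier centers, and fix the labels for every $M$ by

$$
\lambda_n(k,1;M)=w_n(k)-M-\tfrac12 .
$$

Then $\lambda_n(k,0;M)=\frac12\tanh(\gamma_n/2)$ defines the labels of the entanglement levels. Analyticity in $k$ is shown in Appendix A.

By (2), the set of levels is unchanged under $k\to k+2\pi$. Also, the set at $(k+\phi,M)$ equals the set at $(k,M+1)$. Each identification preserves order, so it shifts all labels by one integer. By continuity this integer is independent of $k$ and $\tau$. Evaluating it at $\tau=1$ shows that it is also independent of $M$. This proves (9) and (10). ∎

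Iteration of (9) gives, for all integers $r,a,b$,

$$
w_{r+aC+bS}(k)=b+w_r(k-2\pi a+b\phi). \tag{11}
$$

### B. Relation to the TKNN integers

We next identify $C$ and $S$. Define $\bar n=S+C\phi/2\pi$. In (11), take $r=0$ and $a=\lfloor b\phi/2\pi\rfloor$. The index on the left is $b\bar n+O(1)$, and the right side is $b+O(1)$. Since $w_n$ increases with $n$, it follows that $\bar n>0$ and

$$
w_n(k)=n/\bar n+O(1), \tag{12}
$$

uniformly for $0\le k\le2\pi$.

Let $v_n$ be the normalized Wannier functions, which form a basis of $\operatorname{ran}P$. Let $\Pi_N$ project onto $v_1,\dots,v_N$, and let $R_N$ project onto the sites $0\le y\le N/\bar n$. Since

$$
(\hat y-w_n)v_n=[\hat y,P]v_n,
$$

the weight of $v_n$ beyond a distance $L$ from $w_n$ is $O(L^{-2})$. Together with (12), this bounds the Hilbert–Schmidt norms of $(1-R_N)\Pi_N$ and $R_N(P-\Pi_N)$ uniformly in $N$ and $k$. For a bounded operator $B=PB$, the Schwarz inequality then gives

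$$
\operatorname{Tr}\Pi_NB-\operatorname{Tr}R_NB
=\operatorname{Tr}\big[(1-R_N)\Pi_N\cdot\Pi_NB\big]-\operatorname{Tr}\big[R_N(P-\Pi_N)\cdot BR_N\big]=O(\sqrt N). \tag{13}
$$

Take $B=P$, integrate over $k$, and use $P_{yy}(k)=P_{00}(k+y\phi)$. As $N\to\infty$ we obtain

$$
\bar n=\int_0^{2\pi}\frac{dk}{2\pi}\,P_{00}(k),
$$

so $\bar n$ is the particle density.

Next, differentiate $w_n=\langle v_n,\hat yv_n\rangle$. Using $Q\,\partial_kv_n=(\partial_kP)v_n$, we find

$$
\partial_kw_n=\langle v_n,\Omega v_n\rangle,\qquad \Omega=P\big[\partial_kP,[\hat y,P]\big]P .
$$

Sum over $1\le n\le N$ and integrate over one period. By (9) and (12), the left side becomes $-CN/\bar n+O(1)$. Applying (13) with $B=\Omega$ to the right side gives

$$
C=-\int_0^{2\pi}dk\;\Omega_{00}(k). \tag{14}
$$

This is the Kubo formula for the Chern number [2,18], with the orientation in which $\bar n=S+C\phi/2\pi$. The integers in (9) and (10) are thus the familiar TKNN gap labels.

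Since $0<\bar n<1$, we have $C\ne0$. When $k$ is drawn as a polar angle, the Wannier spectrum and the entanglement spectrum each consist of exactly $|C|$ spirals, none of which meets itself or another.

### C. Motion of the packets

Let $d=\gcd(C,S)$. By (11), the $d$ functions $w_0,\dots,w_{d-1}$ generate all the Wannier centers. Setting $(a,b)=(-S/d,\,C/d)$ gives

$$
w_r\big(k+2\pi\bar n/d\big)=w_r(k)-C/d . \tag{15}
$$

Each trajectory is therefore a uniform drift plus an analytic function of period $2\pi\bar n/d$. This remains true at irrational flux, where there is no magnetic unit cell.

Now let $\phi=2\pi p/q$ with $p,q$ coprime and $\nu$ filled bands, so that $\nu=Sq+Cp$. Write $k=2\pi\kappa/q$. Equation (11) gives $w_{n+\nu}=w_n+q$ and

$$
w_n(\kappa)=b+w_0(\kappa+j),\qquad n=aC+bS,\quad j=bp-aq .
$$

Suppose $d=1$. The maps $(a,b)\mapsto n$ and $(a,b)\mapsto j$ are then both onto modulo $\nu$. Both vanish modulo $\nu$ on the lattice spanned by $(p,q)$ and $(-S,C)$, which has index $\nu$. Hence the classes of $n$ and $j$ modulo $\nu$ are in one-to-one correspondence.

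Up to integer translations, the $\nu$ centers in a magnetic cell thus follow a single trajectory, with delays $0,1,\dots,\nu-1$ in $\kappa$. By (15), each moves by $-C$ sites in $\nu$ steps. This is the exact rule behind the alternating packet motion seen in Ref. [8]. The examples there, with $p/q=3/7$ and $\nu=1,2,3$, have $(C,S)=(-2,1),(3,-1),(1,0)$, so all have $d=1$.

Two qualifications follow. First, a center cannot be exactly at rest over an interval of $k$, because $w_n$ is analytic and nonconstant. Second, the rule changes when $d>1$. In the second gap at flux $1/q$, with $q\ge5$, one has $(C,S)=(2,0)$, and every center moves by one site at every step.

### D. Correspondence with the edge spectrum

The physical edge is connected to the entanglement cut by spectral flattening [5,6]. On $\operatorname{ran}R$, define

$$
B_\beta=Rh_\beta R,\qquad h_\beta=h+\beta\operatorname{sgn}h,\qquad \beta\ge0 .
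$$

If $(-\delta_-,\delta_+)$ is the gap of $h$ containing zero, then $I_\beta=(-\delta_--\beta,\ \delta_++\beta)$ is a gap of $h_\beta$. The eigenvalues of $B_0$ in $I_0$ are the edge energies of the half-plane $y\le M$, measured from $E_F$.

**(E)** *As $\beta$ increases from $0$ to $\infty$, each edge energy in this gap flows, without crossings, to one entanglement level. The label of that level is constant along each connected edge branch.*

The commutator $[R,h_\beta]$ is compact, so the spectrum of $B_\beta$ in $I_\beta$ is discrete. Let $u$ be an eigenvector with eigenvalue $\mu\in I_\beta$, and put $z=(h_\beta-\mu)u$. Then $Rz=0$. The operator $h(h_\beta-\mu)$ is strictly positive, so

$$
0<\langle u,hz\rangle=-t_M\,\overline{u(M)}\,z(M+1).
$$

Thus $u(M)\neq0$ for every eigenvector, and $\mu$ is simple. Moreover $|d\mu/d\beta|\le1$, so a branch inside $I_\beta$ remains inside for all larger $\beta$.

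As $\beta\to\infty$, $B_\beta/\beta$ converges in norm to $R(1-2P)R$. Each $n$ therefore has a branch $\mu_n$, defined for large $\beta$, with $\mu_n/\beta\to\tanh(\gamma_n/2)$. The branches $\mu_n$ and $\mu_{n+1}$ are adjacent for large $\beta$.

If the branch $\mu$ of an edge state were none of these, it would lie above all of them or below all of them. Suppose it lies above, and choose $\beta_1$ at which $\mu_0$ exists. Every $\mu_n$ with $n>0$ is trapped between $\mu_0$ and $\mu$, and so continues down to $\beta_1$. This puts infinitely many eigenvalues in a compact part of $I_{\beta_1}$, a contradiction. The other case is symmetric.

Finally, the corresponding eigenvalue of $B_\beta/(1+\beta)$ is isolated along the whole compact path $0\le\beta\le\infty$. The entire branch thus persists under a small change of $k$, and its label is locally constant. ∎

## V. Summary

The edge, entanglement and Wannier spectra of the Hofstadter model correspond level by level, at every flux and in every gap. No crossing occurs as a function of momentum or along either interpolation. The shift of every level index by the Chern number, previously conditional, therefore always holds. The Wannier centers are generated by $\gcd(C,S)$ analytic trajectories, which gives an exact form to the packet motion found numerically in Ref. [8].

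The mechanism is a minimum principle for an occupied and an empty state evolving in opposite directions of imaginary time. It requires only nearest-neighbor hopping and the filling of all states below one energy. When there is a gap, entanglement levels obey the sharp bound (4), and Wannier centers obey a uniform bound $c(\Delta/W)>0$. We have not determined the optimal function $c$.

## Appendix A: Discreteness and continuity of the levels

Consider chains with $\delta\le|h|\le D$, for fixed $\delta,D>0$. On $[-D,-\delta]\cup[\delta,D]$, the step function is approximated by polynomials of degree $m$ with an error exponentially small in $m$. A polynomial of degree $m$ in $h$ has range $m$. Hence

$$
|P_{yy'}|\le c_1e^{-c_2|y-y'|},
$$

with constants depending only on $\delta/D$. The Schur test gives a constant $\xi$ such that $\|[\Theta,P]\|\le\xi\ell$ for every real function $\Theta(y)$ with steps at most $\ell$.

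For a profile $F$, the operator

$$
A_F=F-[[F,P],P]=PFP+QFQ
$$

is a bounded perturbation of $F$. It is self-adjoint on the domain of $F$ and commutes with $P$.

*Tail estimate.* Let $v\in\operatorname{ran}P$ be normalized, with $\|(A_F-w)v\|\le\epsilon$. Then

$$
(F-w)v=Q[F,P]v+(A_F-w)v .
$$

Suppose $F-w\ge\sigma>0$ for $y\ge y_1$. Let $\Theta$ rise linearly from $0$ at $y_1$ to $1$ at $y_1+L$, and be constant on either side. Take the inner product with $\Theta v$ and use $\|Q\Theta v\|\le\xi/L$. This gives

$$
\sigma\sum_{y\ge y_1+L}|v(y)|^2\le\xi^2/L+\epsilon . \tag{A1}
$$

The left tail is bounded in the same way.

*Discreteness.* If $\inf F<w<\sup F$, then (A1) prevents a sequence of normalized approximate eigenvectors from converging weakly to zero. By Weyl's criterion, $w$ is outside the essential spectrum. The same argument applies on $\operatorname{ran}Q$.

*Continuity.* Let $h_i\to h$ entrywise within this class of chains, and let $F_i\to F$ pointwise. Polynomial approximation and the uniform decay bound show that $P_i$ and $[F_i,P_i]$ converge strongly. Thus $A_{F_i}\to A_F$ on finitely supported vectors, which form a common core. This implies strong resolvent convergence [19].

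Let $I$ be a compact subinterval of $(\inf F,\sup F)$ whose endpoints are not eigenvalues of $A_F$. Then the projectors $\Pi_i=\mathbf 1_I(A_{F_i})P_i$ converge strongly to $\Pi=\mathbf 1_I(A_F)P$ [19]. In particular, $\liminf\operatorname{rank}\Pi_i\ge\operatorname{rank}\Pi$.

For large $i$, (A1) holds uniformly for all eigenvectors with eigenvalue in $I$. For every $\epsilon>0$ there is therefore an $L$ such that

$$
(1-\epsilon)\operatorname{rank}\Pi_i\le\sum_{|y|\le L}(\Pi_i)_{yy}\ \longrightarrow\ \sum_{|y|\le L}\Pi_{yy}\le\operatorname{rank}\Pi .
$$

The ranks are eventually equal. This is continuity of the levels, counted with multiplicity.

*Analyticity.* In the Hofstadter model, the contour integral for $P(k)$ shows that $P(k)$ and $[F,P(k)]$ are analytic in norm. The Riesz projector of $A_F(k)$ around a simple level, multiplied by $P(k)$, is then analytic and of rank one. The level and its eigenvector are therefore analytic [20].

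## Appendix B: Existence of infinitely many levels

For any real $\phi$, there are integers $m_i\to+\infty$ with $m_i\phi\to0$ modulo $2\pi$, and likewise with $m_i\to-\infty$. Along such a sequence,

$$
T^{-m_i}H(k)T^{m_i}\to H(k)
$$

in norm. Translating finitely supported approximate eigenvectors shows that the spectrum of $H(k)$ lies in the essential spectrum of each of its half-line restrictions.

Choose a site $y_0$ with $P|y_0\rangle\ne0$. The vectors $P|y_0+m_i\rangle$ have norms bounded away from zero for large $i$, and are exponentially localized near $y_0+m_i$. After normalization, their expectation values of $F$ tend to $\sup F$ or to $\inf F$. The spectrum of $PFP$ thus reaches both ends of the range of $F$. For $\tau>0$ in (8) that range is unbounded in both directions, so the sequence of levels is infinite in both directions.

For $\tau=0$ we must also exclude the endpoints $\pm\frac12$ as eigenvalues. A corresponding eigenvector would vanish on a half-line. We show that *no nonzero vector in $\operatorname{ran}P$ vanishes on a half-line*, which also verifies condition (ii) of (B).

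Suppose $v=Pv$, with $v(L)\neq0$ and $v(y)=0$ for $y>L$. The vector $\psi_z=(H-z)^{-1}v$ extends analytically to $\operatorname{Re}z>E_F$. Its component $\psi_z(L)\sim-v(L)/z$ is not identically zero. Let $H_+$ be the restriction of $H$ to $y>L$. On that half-line,

$$
(H_+-z)\psi_z=t_L\psi_z(L)\,|L+1\rangle,
$$

and hence

$$
\langle L+1|(H_+-z)^{-1}|L+1\rangle=\frac{\psi_z(L+1)}{t_L\psi_z(L)} .
$$

The right side is meromorphic for $\operatorname{Re}z>E_F$. No hopping vanishes, so $|L+1\rangle$ is cyclic for $H_+$. Thus $H_+$ has only discrete spectrum above $E_F$. But its essential spectrum contains the spectrum of $H(k)$, part of which lies above $E_F$. This is a contradiction. The other half-line is treated by reflection.

## Appendix C: Triangular lattice

Section IV uses the chain form (1) and the fact that the coefficients are analytic, $2\pi$-periodic functions of $k+y\phi$. Nonvanishing of the hoppings enters only in the second half of Appendix B. All the results therefore extend to the square lattice with anisotropic hopping.

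They also extend to the family of Ref. [8] with a diagonal bond of real strength $t'$,

$$
t_y=1+t'e^{-i(k+y\phi+\phi/2)},
$$

provided $|t'|\ne1$. On the isotropic triangular lattice, $t'=1$, a hopping can vanish. Results (A)–(C) allow for this, and all statements about $w_n$ in Sec. IV remain valid because they use only $\tau=1$. We do not claim the global labeling of entanglement levels in that case.
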